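\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cla}[Thm]{Claim}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dtext}[1]{\textbf{#1}}

\begin{document}

\title[Local Search Crosses the Energy Barriers of XORSAT]
{Local Search Crosses the Energy Barriers\\
of Random XORSAT in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random $k$-regular system of linear equations modulo 2 has
exponentially many local minima behind energy barriers of linear
height. It is the standard example of a problem that is easy for
algebra but is believed to be hard for every local search algorithm.

We show that this belief is false. For each fixed $k\geq 3$ there is
a Markov chain on the assignments that flips one variable at a time,
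sees only which equations within a constant distance of that variable
are violated, and reaches a solution from \emph{every} initial state in
expected polynomial time. The chain has no memory besides the
assignment. It differs from the Metropolis dynamics at inverse
temperature $\Theta(\log n)$ only in its finite table of acceptance
exponents, and it also works with a logarithmic cooling schedule that
does not depend on $n$.

The same construction shows that, on locally sparse formulas of bounded
degree, local search can match any deterministic algorithm that runs in
polynomial time and $o(n)$ space. Consequently, a superpolynomial lower
bound for all such chains on random regular $k$-SAT would separate
$\mathsf{L}$ from $\mathsf{NP}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
A local search algorithm for a constraint satisfaction problem walks on
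the hypercube of assignments and decides on each flip by inspecting the
nearby constraints. When such an algorithm fails, the usual explanation
is geometric: the walk is caught among local minima whose barriers are
too high to cross.

The cleanest test of this explanation is a system $Ax\equiv b\pmod 2$
whose matrix is a \dtext{random $k$-regular matrix}, that is, a
uniformly random $n\times n$ 0/1 matrix with $k$ ones in each row and
each column. Kaski \cite{Kask06} proved that for every $k\geq 3$ the
landscape typically has $O(1)$ solutions and $2^{\Omega(n)}$ local
minima that are cut off from the solutions by barriers of height
$\Omega(n)$. He also proved an exponential lower bound for the focused
random walk when $k\geq 6$, and proposed the barriers as a step towards
lower bounds for more elaborate heuristics. The case $k=3$ has become a
standard benchmark \cite{BBFM21,HJKN06}. Gaussian elimination solves
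these systems, but it is regarded as inherently nonlocal. The prevailing
view is that local dynamics stall at positive energy for an exponential
time \cite{BaHW03,BeRS21,BBFM21}.

We show that this view fails even for a narrow definition of local
search, which we now give. An \dtext{instance} is either a system of
parity equations (XORSAT) or a set of clauses (SAT) over $n$ variables,
with no variable repeated within a constraint. Its \dtext{factor graph}
joins each variable to the constraints that contain it. A \dtext{state}
is an assignment $x$, its \dtext{energy} $E(x)$ is the number of violated
constraints, and a \dtext{ground state} is a state of minimum energy.

The \dtext{view} of radius $R$ at a variable $v$ is the isomorphism type
of the ball of radius $R$ around $v$ in the factor graph, rooted at $v$
and labeled as follows. For XORSAT, the labels tell only which equations
are violated. For SAT, they give the signs of the literals and the values
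of the variables. A \dtext{local rule} is a function $h$ from the views
of some fixed radius to $\{0,1,2,\ldots,\infty\}$. One \dtext{step} of
the \dtext{search} with rule $h$ and \dtext{noise} $0<\theta\leq1$ is:
\begin{quote}
Select a variable $v$ uniformly at random, and flip it with probability
$\theta^{h(\text{view at }v)}$, where $\theta^\infty=0$.
\end{quote}
For example, the Metropolis dynamics on a 3-regular system at inverse
temperature $\log(1/\theta)$ is the following rule of radius 1.
\[
\begin{array}{l|cccc}
\text{violated equations containing $v$}&0&1&2&3\\\hline
h&3&1&0&0
\end{array}
\]
When the degrees are bounded, every local rule is a finite table of this
kind. The search has no auxiliary memory and knows neither the names nor
the order of the variables. For XORSAT it does not even see their values,
so it gains nothing if $b=0$.

\subsection{Statement of Results}
All asymptotics are for $n\to\infty$ with the other parameters fixed.

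\begin{Thm}[Local search solves regular XORSAT]
\label{thm:main}
For each $k\geq 3$ there are a local rule and constants $C,a>0$ such that
a random $k$-regular matrix $A$ has the following properties with
probability $1-o(1)$. For every solvable system $Ax\equiv b\pmod 2$ and
every initial state,
\begin{itemize}
\item[(i)] with any fixed noise $\theta\leq n^{-C}$, the search reaches a
solution in at most $\theta^{-C}$ expected steps;
\item[(ii)] with noise $t^{-a}$ at step $t$, the search reaches a solution
in $n^{O(1)}$ expected steps.
\end{itemize}
The search never leaves a solution.
\end{Thm}

Thus the search escapes in polynomial time from every one of Kaski's
local minima. In (ii) nothing in the algorithm depends on $n$.

It is instructive to compare this with a single-flip chain $P$ that
preserves the Gibbs measure $\pi(x)\propto\theta^{E(x)}$. Such a chain
satisfies $P^t(x,x')\leq\pi(x')/\pi(x)$. If $\theta$ is below a suitable
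constant, it therefore needs exponential time to cross a linear barrier.
If $\theta$ is above that constant, the solutions have exponentially
small measure, and the chain needs exponential time to find them when
started from $\pi$. So preserving the Gibbs measure forces an exponential
worst-case time on these landscapes, whereas locality does not.

The phenomenon is not special to linear equations. Call an instance
\dtext{$(\Delta,R)$-sparse} if its factor graph is connected, all degrees
in this graph lie between $3$ and $\Delta$, and every ball of radius $R$
contains at most one cycle.

\begin{Thm}[Universality]
\label{thm:universal}
Fix $\Delta\geq3$ and a deterministic algorithm that maps SAT instances
to assignments in polynomial time and $o(n)$ bits of work space. There
are a local rule and constants $R,C,a>0$ such that the following holds
for every $(\Delta,R)$-sparse SAT instance with $n\geq C$. If the output
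of the algorithm has energy at most $E_0$ under every numbering of the
variables and clauses, then the search reaches energy at most $E_0$ from
every initial state, within the bounds {\rm(i)} and {\rm(ii)} of
Theorem~\ref{thm:main}.
\end{Thm}

The space bound is close to the natural limit, since the search itself
can be simulated with $O(n)$ bits of work space.

\begin{Cor}[An obstacle to lower bounds]
\label{cor:barrier}
Fix $k,\ell\geq 3$, and draw a uniformly random factor graph in which
constraints have degree $k$ and variables have degree $\ell$. If\/
$\mathsf{L}=\mathsf{NP}$, then there is a local rule that, with
probability $1-o(1)$, finds a ground state of every SAT instance on this
graph within the bounds {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main}.
The same holds for XORSAT instances, solvable or not.
\end{Cor}

Hence a superpolynomial lower bound for all local rules on random regular
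$k$-SAT, or on the diluted $k$-spin glass with fixed degrees, would prove
$\mathsf{L}\neq\mathsf{NP}$.

The rules we construct are not practical heuristics: their radius and the
exponent $C$ are large. The noise must be polynomially small or must
decrease with time, and we make no claim for constant noise.

All three results follow from one technical theorem. Call an equation
\dtext{lit} if it is violated, and call a clause \dtext{lit} if an even
number of its literals are true. All other constraints are \dtext{dark}.
In both cases dark constraints are satisfied, and flipping a variable
toggles exactly the constraints that contain it. A variable is
\dtext{hot} if all its constraints are lit.

A \dtext{guide} is a deterministic Turing machine with a read-only input
and one binary work tape of a given length $S$. Its input consists of a
variable $v$ and a numbered instance seen from a state $x$. The latter
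means the pair $(A,Ax+b)$ for XORSAT, and the formula together with $x$
for SAT. The output is a bit $z_v$. We call $\tau(x)=x+z$ the
\dtext{target}, and write $e_v$ for the unit vector of $v$.

\begin{Thm}[Steering]
\label{thm:steer}
For each $\Delta\geq3$ and each guide there are a local rule and constants
$R,\delta,C>0$ with the following property. Consider a
$(\Delta,R)$-sparse instance with $n\geq C$, and let $T\geq n$ and
$E_0\geq0$. Suppose that for every numbering, every tape length
$\delta n\leq S\leq n$, and every state $x$, the guide halts within $T$
steps and
\begin{itemize}
\item[(G1)] $\tau(x)$ has no hot variable and has energy at most $E_0$;
\item[(G2)] $\tau(x+e_v)=\tau(x)$ whenever $z_v=1$.
\end{itemize}
Let $\theta\leq1/(Cn^4T)$, and let the noise follow any schedule with
values in $[\theta/2,\theta]$. Then, from every initial state, the search
visits a state of energy at most $E_0$ within $\theta^{-2}$ steps with
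probability at least $\theta^{C}$. The rule never flips a variable whose
view contains no lit constraint.
\end{Thm}

\subsection{Connections and Related Work}
The glassy behavior of regular XORSAT was described by Franz et
al.~\cite{FMRW01}, and Montanari and Semerjian \cite{MoSe06} proved lower
bounds on the correlation time of its Glauber dynamics. Bellitti,
Ricci-Tersenghi, and Scardicchio \cite{BeRS21} studied a family of
algorithms whose flip rates depend only on the number of violated
equations at a variable. They observed exponential running times, which
they attribute to entropic barriers. Theorem~\ref{thm:main} concerns the
same kind of algorithm with a larger radius.

The known lower bounds are of two kinds. Those of the first kind hold for
exponential time but concern particular algorithms, such as the focused
random walk \cite{CoHH17,Kask06} and simulated annealing on constructed
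instances \cite{CMRW23}. Those of the second kind derive from the overlap
gap property \cite{BrHu21,GaSu14,Yung24} and cover whole classes of local
algorithms. For Markov chains, Bresler and Huang \cite{BrHu21} obtain
such a bound on random $k$-SAT for $O(n)$ steps, and they pose longer
time scales as an open problem. Corollary~\ref{cor:barrier} shows what a
general answer would require in the regular ensemble when the noise may
depend on $n$. It does not address their Poisson-degree ensemble.

That an overlap gap need not imply hardness is known from Gaussian
elimination and from shortest paths \cite{LiSc24}. To our knowledge,
Theorem~\ref{thm:main} is the first proof that a local search of bounded
radius solves the regular XORSAT ensemble in polynomial time.

The closest earlier work is in distributed computing. An anonymous
network of finite automata can build a spanning tree and use it as the
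tape of a Turing machine; see Itkis and Levin \cite{ItLe05} and Afek,
Emek, and Kolikant \cite{AfEK18}. We borrow this idea in
\S\ref{sect:program}. Controlling a computation through widely separated
rates is familiar from chemical reaction networks \cite{SCWB08}, and
relaxing a clause to a parity equation goes back to Feige \cite{Feig02}.

In those networks, however, the nodes have writable memory of their own.
A local search has none. Its memory must be written into the pattern of
violated equations, on a graph whose neighborhoods are almost all the
same symmetric tree. The pattern must stay readable while the assignment
around it changes by single flips, and it must vanish when the solution
is reached. This is the new part of the construction.

Only $\delta n$ bits can be stored in this way, too few for Gaussian
elimination. We use instead the register programs of Ben-Or and Cleve
\cite{BeCl92}, in the block form employed by Edenhofer \cite{Eden26} and
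by Chakraborty, Datta, and Shandilya \cite{ChDS26}.

\subsection{Organization}
Section~\ref{sect:prelim} collects conventions and auxiliary facts.
Section~\ref{sect:steer} proves Theorem~\ref{thm:steer}, and
\S\ref{sect:guides} derives the other results from it. The appendices
prove two auxiliary lemmas.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Conventions}
States are vectors over $\GF(2)$. Distances refer to the factor graph,
and $B(u,r)$ is the set of vertices within distance $r$ of $u$. The
distance between two variables is even, and the distance between a
variable and a constraint is odd.

\subsection{Linear Algebra}
We use one result of the paper from which we started.

\begin{Thm}[{\cite[Theorem~3]{Kask06}}]
\label{thm:kernel}
For each fixed $k\geq3$, the kernel over $\GF(2)$ of a random $k$-regular
matrix has $O(1)$ elements in expectation.
\end{Thm}

The next lemma is assembled from known techniques, and we claim no
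novelty for it. Its proof is in Appendix~\ref{app:space}.

\begin{Lem}
\label{lem:space}
There is a single deterministic machine with the following property for
every $\delta>0$ and all large $n$. Its input is a solvable system $Az=y$
over $\GF(2)$, where $A$ is $n\times n$ and has at most $n$ vectors in its
kernel. Given a work tape of length $\delta n\leq S\leq n$, the machine
computes any coordinate of the lexicographically least solution in
polynomial time, with an exponent depending on $\delta$.
\end{Lem}

\subsection{Sparse Factor Graphs}
The following standard fact is proved in Appendix~\ref{app:graph}.

\begin{Lem}
\label{lem:random}
For fixed $k,\ell\geq3$ and $R$, a uniformly random factor graph with
constraint degree $k$ and variable degree $\ell$ is
$(\max(k,\ell),R)$-sparse with probability $1-o(1)$.
\end{Lem}

Part (b) of the next lemma will let the search tell symmetric vertices
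apart.

\begin{Lem}
\label{lem:branch}
Let $\rho\geq1$ be an integer, and consider a $(\Delta,100\rho)$-sparse
instance.
\begin{itemize}
\item[(a)] For every vertex $u$ and every $\rho<j\leq2\rho$ there is a
vertex $t$ at distance $j$ from $u$ such that $B(t,\rho)$ induces a tree.
\item[(b)] Suppose that every vertex is within distance $5\rho$ of a set
$P$. If\/ $0<\dist(u,u')\leq10\rho$, then some $c\in P$ within distance
$10\rho+1$ of $u$ or $u'$ has $\dist(c,u)\neq\dist(c,u')$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\dist(u,u')\leq10\rho$, allowing $u=u'$. Let $G$ be the graph induced
by $B(u,100\rho)$, and let $G_0$ be a smallest connected subgraph that
contains $u$, $u'$, and the cycle of $G$ if there is one. Every leaf of
$G_0$ is $u$ or $u'$. If there is no leaf, $G_0$ is a vertex or a cycle.
So one of $u,u'$ has degree at most 2 in $G_0$; call it $p$ and call the
other $p'$.

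Some edge at $p$ lies outside $G_0$. It is a bridge of $G$ and cuts off a
tree disjoint from $G_0$. Measure depth in this tree from $p$. Since all
degrees are at least 3, the tree has vertices at every depth up to
$80\rho$. All paths considered below stay inside $G$.

For (a), take $u'=u$ and any $t$ at depth $j$. For (b), take a vertex at
depth $5\rho+1$ and some $c\in P$ within distance $5\rho$ of it. Then $c$
lies in the tree at depth at most $10\rho+1$, and every shortest path
from $c$ to $p'$ passes through $p$.
\end{proof}

\section{Steering the Search}
\label{sect:steer}

The idea behind Theorem~\ref{thm:steer} is to run the guide on a computer
whose memory cells are patterns of lit constraints in well-separated
balls. The rule has three time scales. Flips with $h=0$ operate the
computer. Flips with $h=1$ slowly erase cells, which eventually removes
whatever the initial state happened to encode. Flips with $h=2$ are
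indiscriminate, and occasionally they create a fresh computer. The main
danger is that moving towards the target creates a cell by accident.

Fix an even constant $s\geq22$, whose value is chosen in
\S\ref{sect:program}, and put
\[
\rho=2s+2,\qquad M=2^{s-1},\qquad R=100\rho,\qquad
\delta=\Delta^{-5\rho-1}.
\]

\subsection{Beacons and Cells}
A variable is a \dtext{beacon} if all constraints within distance 13 of
it are lit. A flip is \dtext{safe} if it creates no new beacon. Flipping
a hot variable only darkens constraints, so it is safe and makes no other
variable hot. Every beacon is hot.

\begin{Lem}
\label{lem:block}
Suppose that flipping $v$ in the state $x$ creates a beacon $c$. Then
there is a variable $w$ with $\dist(w,c)\leq10$ and $\dist(w,v)\leq24$
that has the following property. If $w$ is not hot in a state $x'$, then
$x$ and $x'$ differ at a variable of $B(w,2)$ that is hot in $x$.
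\end{Lem}

\begin{proof}
We have $\dist(v,c)\leq14$. Take a variable at distance exactly 10 from
$c$. Either this variable or $c$ is at distance at least 6 from $v$; call
that one $w$. The constraints in $B(w,3)$ lie in $B(c,13)$ and do not
contain $v$, so they are lit in $x$. Hence all variables of $B(w,2)$ are
hot in $x$. If $x'$ agrees with $x$ on these variables, then $w$ is hot
in $x'$.
\end{proof}

A \dtext{site} is a variable $c$ such that $B(c,\rho)$ induces a tree. We
root this tree at $c$ and call its variables the \dtext{zone} of $c$. The
\dtext{tag} of a variable at depth $s$ is the number of lit constraints
among its descendants at depth $2s-1$. A site is \dtext{formatted} if
\begin{itemize}
\item[(F1)] the constraints at depth at most 13 are lit, and those at
depths $15,17,\ldots,\rho-1$ are dark, except possibly at the three
depths $s-1$, $s+1$, and $2s-1$;
\item[(F2)] for each $i=1,\ldots,M$ exactly one variable $u_i$ at depth
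$s$ has tag $i$, and the parents of $u_1,\ldots,u_M$ are distinct.
\end{itemize}
The \dtext{register} of a formatted site consists of $M$ bits. Bit $i$
equals 1 if the parent of $u_i$ is lit. These definitions are invariant
under isomorphism, so a register can be read from a view.

\begin{Lem}
\label{lem:format}
\leavevmode
\begin{itemize}
\item[(a)] No other beacon lies within distance $\rho+12$ of a formatted
site.
\item[(b)] Flipping $u_i$ toggles bit $i$. It preserves the other bits,
the format, the variables $u_1,\ldots,u_M$, and the set of beacons.
\item[(c)] In any state, any site $t$ can be formatted with any register
content by changing variables in $B(t,\rho+14)$, in such a way that the
resulting state has no new beacon other than $t$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Let $c'$ be a variable at distance $2\leq j\leq\rho+12$ from the site.
We find a dark constraint in $B(c',13)$. If $j\leq14$, take a descendant
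of $c'$ at depth 15. Otherwise, a shortest path from $c'$ to the site
meets constraints at distances $j-1,j-3,\ldots,j-13$ from the site.
These seven numbers include 15, or include $\rho-1$, or all lie between
15 and $\rho-1$. In each case (F1) makes one of the constraints dark.

(b) The flip toggles the parent of $u_i$ and some constraints at depth
$s+1$. Only variables within distance $s+14$ of the site can gain or lose
beacon status, and (a) applies both before and after the flip.

(c) There are at least $M$ constraints at depth $s-1$, and each variable
at depth $s$ has at least $M$ descendants at depth $2s-1$. So a pattern
with the required format and content exists. Process the constraints in
$B(t,\rho-1)$ in order of depth, and correct each one, if necessary, by
flipping one of its children. By (a), every new beacon other than $t$ is
now at distance exactly $\rho+14$ from $t$. As long as such a beacon
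remains, flip it. These flips are safe and preserve the pattern.
\end{proof}

A beacon is \dtext{crowded} if another beacon lies within distance
$3\rho$ of it. A \dtext{cell} is a formatted site that is not crowded. A
state is \dtext{tidy} if all its beacons are cells. A variable is
\dtext{free} if it lies in the zone of no cell.

In a tidy state, a safe flip of a free variable preserves tidiness, the
cells, and their registers. In particular, the reverse flip is also safe.

\subsection{Moving Without Creating Beacons}
The next two lemmas show that safe flips suffice both for approaching a
target and for making new cells.

\begin{Lem}
\label{lem:progress}
Let $x$ be tidy, and let $x^*$ have no hot variable. If $x$ and $x^*$
differ at a free variable, then they differ at a free variable whose flip
is safe. Whether the flip of a free variable is safe does not depend on
the contents of the registers.
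\end{Lem}

\begin{proof}
Suppose that flipping a free variable $v$ creates a beacon $c'$, and let
$c$ be any cell. The constraints at distance $\rho-1$ from $c$ remain
dark, so the ball $B(c',13)$ avoids them. This ball is connected and
contains a constraint of $v$, which is at distance at least $\rho+1$ from
$c$. Hence the whole ball is at distance at least $\rho$ from $c$. This
proves the second assertion.

For the first, let $v$ be a free variable where $x$ and $x^*$ differ, and
suppose that its flip creates a beacon $c'$. Take $w$ from
Lemma~\ref{lem:block}. Since $B(w,3)\subseteq B(c',13)$, the variable $w$
is at distance at least $\rho+3$ from every cell. So the variables of
$B(w,2)$ are free. As $w$ is not hot in $x^*$, the two states differ at
one of these variables that is hot in $x$, and its flip is safe.
\end{proof}

A site is \dtext{vacant} if its distance from every cell exceeds $3\rho$.

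\begin{Lem}
\label{lem:build}
Let $x$ be tidy, let $t$ be a vacant site, and prescribe any register
content. There is a sequence of flips in $B(t,\rho+40)$ such that all but
the last are safe, and the last creates exactly one beacon, namely a cell
at $t$ with the prescribed content.
\end{Lem}

\begin{proof}
The ball $B(t,\rho+40)$ is at distance more than $2\rho-40\geq\rho+4$ from
every cell, so its variables are free. Obtain $x'$ from
Lemma~\ref{lem:format}(c), and put $x''=x'+e_t$. Since $t$ is hot in $x'$,
the state $x''$ is tidy and has the same cells as $x$. Flipping $t$ in
$x''$ will be the last flip. Because safe flips of free variables are
reversible, it suffices to lead $x$ and $x''$ to a common state by safe
flips in $B(t,\rho+40)$.

The two states differ only inside $B(t,\rho+14)$. So a variable at
distance more than $\rho+16$ from $t$ is hot in both or in neither. As
long as $B(t,\rho+40)$ contains such a hot variable, flip it in both
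states. Then, in the first state only, flip hot variables of
$B(t,\rho+16)$ until none remains. We obtain states $x_1$ and $x_2$ that
differ only inside $B(t,\rho+16)$, and $x_1$ has no hot variable in
$B(t,\rho+40)$.

Let $v$ be a variable where they differ. If flipping $v$ in $x_2$ is
unsafe, the variable $w$ of Lemma~\ref{lem:block} lies in $B(t,\rho+40)$
and so is not hot in $x_1$. The states then differ at a variable that is
hot in $x_2$. In either case some safe flip brings $x_2$ closer to $x_1$,
and we repeat until they coincide.
\end{proof}

\subsection{Heads and the Rule}
\label{sect:rule}
We read a register as two buffers and a selector bit. The selected buffer
holds the \dtext{record} of the cell. A record consists of
\begin{itemize}
\item a \dtext{color} in $\{1,\ldots,\Delta^{41\rho}\}$;
\item a \dtext{mode}, which is \textsf{idle}, \textsf{active},
$\mathsf{send}(\alpha)$, or $\mathsf{receive}(\alpha)$ for a color
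$\alpha$;
\item a \dtext{control state} and a \dtext{data field}.
\end{itemize}
A \dtext{head} is either an active cell or a pair of cells $(c,c')$
within distance $8\rho$ such that $c$ is in mode
$\mathsf{send}(\text{color of }c')$ and $c'$ is in mode
$\mathsf{receive}(\text{color of }c)$.

The \dtext{virtual state} $\tilde x$ is obtained from $x$ by flipping, in
every cell, the variables $u_i$ whose bits equal 1. It agrees with $x$ on
the free variables and is unchanged by flips of the $u_i$. Its labels can
be computed locally from those of $x$.

A head \dtext{calls for} certain flips, as follows. To \dtext{rewrite} the
record of a cell, it calls for flipping each $u_i$ whose bit in the
unselected buffer disagrees with the new record. If there is no such bit,
it calls for flipping the selector. Thus the record changes all at once,
at the last of at most $M$ flips.

An active cell $c$ hosts an \dtext{agent}. The agent selects an action as
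a function of its control state and of what it sees within distance
$50\rho$: the graph, the cells, their colors and data fields, and the
labels of the virtual state. Let $U$ be the set of variables within
distance $10\rho$ of $c$ and at distance more than $\rho+4$ from every
cell. The actions are the following.
\begin{itemize}
\item \emph{Write.} Rewrite the control state and data field of $c$.
\item \emph{Move} to a cell $c'$ within distance $8\rho$, with a new
control state. Unless it already has them, rewrite $c'$ to have that
control state and the mode $\mathsf{receive}(\text{color of }c)$. If it
has them, rewrite $c$ to the mode $\mathsf{send}(\text{color of }c')$.
\item \emph{Flip.} Call for one specified variable within distance
$8\rho$.
\item \emph{Shake.} Call for all safe flips in $U$.
\item \emph{Build.} Call for all safe flips in $U$, and for all flips in
$U$ whose only new beacon is a \emph{newborn} cell within distance
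$8\rho$. A newborn cell is idle, has a blank data field, and has the least
color not used by another cell within distance $40\rho$ of it.
\item \emph{Halt.} Call for nothing.
\end{itemize}
A head that is a pair $(c,c')$ rewrites $c'$ to the mode \textsf{active},
which completes the move. If an instruction is meaningless in the present
state, for example because a color is ambiguous, the head calls for
nothing.

Let $H$ be the number of heads and $X$ the number of crowded beacons. The
degrees are bounded, so one flip changes $H$ by at most some constant
$K$. Define
\[
\Psi=(K+1)X+H .
\]
A variable is \dtext{enabled} if some head calls for its flip and the flip
does not increase $\Psi$. The rule is
\begin{equation}
\label{eq:rule}
h=\begin{cases}
0&\text{if $v$ is enabled,}\\
1&\text{if $v$ is a beacon and is not enabled,}\\
\infty&\text{if the view at $v$ contains no lit constraint,}\\
2&\text{otherwise.}
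\end{cases}
\end{equation}
A head calls only for flips within distance $10\rho$. Being a cell is
determined within distance $3\rho+13$, and the effect of a flip on $\Psi$
is determined within distance $20\rho$. So $h$ is a function of the view
of radius $R=100\rho$.

\subsection{The Program}
\label{sect:program}
It remains to specify the agent. Call a state a \dtext{seed} if its only
beacon is an active cell with a blank data field and the initial control
state.

\begin{Cla}
\label{cla:run}
There is an agent, depending only on $\Delta$ and the guide, with the
following property. Start from a seed and suppress all flips that are not
enabled. Then the agent halts after $O(n^4T)$ expected steps. At that time
there is one cell, and outside its zone the state agrees with a state of
energy at most $E_0$.
\end{Cla}

\begin{proof}
Throughout the run the state will be tidy, and cells within distance
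$40\rho$ of each other will have distinct colors. There will also be
exactly one head. Indeed, a move passes from an active cell to a pair and
then to an active cell. The cells left behind in a \textsf{send} mode form
no further pairs, because the only receiver names the cell that is being
left. Hence $\Psi=1$ at all times, and every flip that is called for is
enabled.

What the agent sees does not change before a \emph{Write} or a
\emph{Move} takes effect, so each of these actions completes after $O(1)$
flips. The program has three stages.

\smallskip
\emph{Stage 1: building the tape.}
The agent performs a depth-first search on the cells, regarding two cells
as adjacent if they are within distance $8\rho$, and taking unvisited
neighbors in order of color. A visited cell stores the color of its
parent. On its first visit to a cell, the agent selects \emph{Build} for
as long as a vacant site remains within distance $8\rho$.

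If $t$ is such a site, then the variables of $B(t,\rho+40)$ belong to $U$.
Until a cell is born, the flips form a random walk on a connected
undirected graph with at most $2^{|U|}=O(1)$ states. By
Lemma~\ref{lem:build}, a birth is possible from one of these states. So
each birth takes $O(1)$ expected flips.

At the end, the cells form a rooted tree, and no vacant site is within
distance $8\rho$ of a cell. It follows that every vertex is within
distance $5\rho$ of a cell. Otherwise, by connectivity, some vertex would
be at distance exactly $5\rho+1$ from the set of cells.
Lemma~\ref{lem:branch}(a) would give a site within distance $\rho+2$ of
that vertex, and this site would be vacant and within distance $8\rho$ of
a cell. In particular, the number $S$ of cells satisfies
$\delta n\leq S\leq n$.

\smallskip
\emph{Stage 2: running the guide.}
Order the children of each cell by color, and list the cells in preorder.
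By remembering the color of the cell it has just left, the agent can
traverse this list in either direction with $O(n)$ actions. We use the
list as a tape with one square per cell.

The \dtext{owner} of a vertex is its nearest cell, with ties broken by
color. For a vertex owned by $c$, list its distances to the cells within
distance $15\rho+1$ of $c$, in order of their colors. By
Lemma~\ref{lem:branch}(b), distinct vertices owned by $c$ have distinct
lists. The lexicographic order of the lists gives each of them a
\dtext{rank}. Ordering by the position of the owner and then by rank
numbers all variables and all constraints. This numbering stays fixed
throughout the stage.

The agent keeps a cursor on a vertex by storing its rank in the data
field of its owner. With $O(n)$ actions it can move a cursor to the next
or previous variable or constraint, read the virtual label at a cursor,
or test whether two cursors are adjacent and read the sign of the edge.
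For the last test it walks to the owner of one cursor, from where the
other is visible if they are adjacent. So the agent can read the numbered
instance as seen from $\tilde x$. It can therefore simulate one step of
the guide, with tape length $S$, in $O(n)$ actions. The simulation flips
only variables $u_i$ and thus leaves $\tilde x$ unchanged.

The agent now makes passes over the variables. For each $v$ it runs the
guide. If $z_v=1$, the variable $v$ is free, and its flip is safe, then
the agent flips $v$ from the owner of $v$. To notice that the flip has
occurred, it first stores the status of one constraint of $v$, say the
least by the color of its owner and then by rank. It selects \emph{Flip}
until this status changes. The stage ends after a pass with no such flip.

By (G2), the target $x^*=\tau(\tilde x)$ is the same throughout the stage.
Each such flip removes one disagreement with $x^*$, so there are at most
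$n+1$ passes. By (G1) and Lemma~\ref{lem:progress}, the following
invariant holds at the end:
\begin{quote}
$(*)$ On the free variables, $x$ agrees with a state $x^*$ that has no hot
variable and has energy at most $E_0$.
\end{quote}

\smallskip
\emph{Stage 3: removing the tape.}
The agent traverses the tree and deletes leaves until only the root
remains, and then it halts. To delete a leaf $c'$, it stands at the parent
and flips the beacon $c'$. This flip is safe and removes the cell, after
which the former zone of $c'$ is contained in $U$.

Call an assignment to $U$ \emph{feasible} if it leaves no hot variable
within distance 2 of $U$, and \emph{settled} if it has the least energy
among the feasible assignments. The agent selects \emph{Shake} until the
assignment to $U$ is settled.

The constraints within distance 3 of $U$ contain only free variables. So
feasibility and energy differences can be read from the view, and they
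are the same in $x$ as in $x^*$. In particular, the restriction of $x^*$
to $U$ is feasible. Replace it by any settled assignment, and call the
result $x^{**}$. Then $x^{**}$ has no hot variable, and
$E(x^{**})\leq E(x^*)$. The free variables where $x$ and $x^{**}$ differ
all lie in $U$. By Lemma~\ref{lem:progress}, safe flips in $U$ lead to
that settled assignment. As in Stage 1, the shaking therefore stops after
$O(1)$ expected flips. Whichever settled assignment it reaches, $(*)$
holds again with the corresponding $x^{**}$.

\smallskip
\emph{Time and space.}
The three stages use $O(n^3T)$ expected flips. Some variable is enabled
until the agent halts, so each flip takes at most $n$ expected steps.

A record holds a bounded number of colors, ranks, and flags, one tape
symbol, and a state of the guide. It has $O(\rho)$ bits, where the
implied constant depends only on $\Delta$ and the guide. Since
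$M=2^{s-1}$ and $\rho=2s+2$, we can fix $s$ so large that two records and
a selector fit in a register.
\end{proof}

\subsection{Arbitrary Initial States}
An arbitrary state may contain many heads, each executing a meaningless
computation. The flips with $h=1$ remove them.

\begin{Cla}
\label{cla:clean}
Suppress the flips with $h=2$. Then, from any state, the search reaches a
state without beacons in $O(n^2/\theta)$ expected steps.
\end{Cla}

\begin{proof}
Enabled flips do not increase $\Psi$, by definition. Consider the flip of
a beacon $c$. It is safe, and $c$ ceases to be a beacon. If $c$ was
crowded, then $X$ decreases and $H$ increases by at most $K$, so $\Psi$
decreases. If $c$ was not crowded, then no other beacon or cell is
affected. In this case $\Psi$ does not increase, and it decreases if $c$
was part of a head.

Thus $\Psi$ never increases, and while it is positive it decreases with
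probability at least $\theta/(2n)$ in each step. Initially $\Psi=O(n)$.
Once $\Psi=0$, no variable is enabled, and every flip removes one of the
at most $n$ beacons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steer}]
Use the rule \eqref{eq:rule} and take $C$ large. We exhibit four
consecutive phases that lead to energy at most $E_0$. Note that if the
view at $v$ contains a lit constraint, then $v$ is flipped in the next
step with probability at least $\theta^2/(4n)$.

\emph{Cleaning.} By Claim~\ref{cla:clean} and Markov's inequality, the
search without the flips with $h=2$ removes all beacons within
$O(n^2/\theta)$ steps with probability at least $3/4$. The probability
that a flip with $h=2$ occurs in this time is $O(n^2\theta)\leq1/4$. So
the actual search removes all beacons with probability at least $1/2$.

\emph{Seeding.} If no constraint is lit, the energy is zero and we are
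done. Otherwise fix a lit constraint. By Lemma~\ref{lem:branch}(a), there
is a site $t$ at distance $\rho+17$ from it. By
Lemma~\ref{lem:format}(c), flipping $O(1)$ variables in $B(t,\rho+14)$
produces a seed. The fixed constraint stays lit and is in the view of
each of these variables. They are therefore flipped in consecutive steps
with probability at least $(\theta^2/4n)^{O(1)}$.

\emph{Computing.} By Claim~\ref{cla:run} and Markov's inequality, the
enabled flips alone complete the program within $O(n^4T)$ steps with
probability at least $3/4$. The probability that any other flip occurs in
this time is $O(n^4T\theta)\leq1/4$.

\emph{Finishing.} The state now differs from a state $x^*$ of energy at
most $E_0$ only in one zone. Flip the differing variables in consecutive
steps. If the view of one of them contains no lit constraint when its turn
comes, then all constraints that meet the zone are satisfied, and the
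energy is already at most $E(x^*)$. So this phase succeeds with
probability at least $(\theta^2/4n)^{O(1)}$.

The four phases take at most $\theta^{-2}$ steps in total. Since
$4n\leq1/\theta$, all of them succeed with probability at least
$\theta^C$.
\end{proof}

\section{Guides for XORSAT and SAT}
\label{sect:guides}

We first note that Theorem~\ref{thm:steer} implies the bounds (i) and (ii)
of Theorem~\ref{thm:main} whenever $T=n^{O(1)}$. In this paragraph and the
next, $C$ is the constant of Theorem~\ref{thm:steer}. For fixed noise,
repeated application of the theorem bounds the expected time by
$\theta^{-C-2}$. This gives (i) with a larger constant.

For (ii), put $a=1/(2C+4)$ and $t_0=(Cn^4T)^{1/a}$. Let $t\geq t_0$ and
$\theta=t^{-a}$. Between steps $t$ and $2t$ the noise lies in
$[\theta/2,\theta]$, and there is room for $\lfloor t\theta^2\rfloor$
disjoint attempts. All of them fail with probability at most
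\[
\exp\bigl(-\lfloor t\theta^2\rfloor\theta^C\bigr)\leq\exp(-\sqrt t/2).
\]
Hence the expected time is $O(t_0)$.

It remains to supply the guides.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the guide be the machine of Lemma~\ref{lem:space}, applied to the
system $Az=Ax+b$. Theorem~\ref{thm:steer} provides a rule and constants
$R$ and $\delta$. By Lemma~\ref{lem:random}, Theorem~\ref{thm:kernel}, and
Markov's inequality, with probability $1-o(1)$ the instance is
$(k,R)$-sparse and $A$ has at most $n$ vectors in its kernel. Neither
property depends on the numbering, and we may take $T=n^{O(1)}$.

The target $x+z$ is a solution, so (G1) holds with $E_0=0$. For (G2), let
$z_v=1$ and let $z'$ be another solution of $Az'=Ax+b$. At the first
coordinate where $z$ and $z'$ differ, $z$ has a zero, so this coordinate
is not $v$. Hence $z+e_v$ precedes $z'+e_v$. Thus $z+e_v$ is the least
solution of the system for $x+e_v$, and the target is unchanged.

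A solution has no lit constraint, so the search never leaves it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $\sigma$ be the output of the given algorithm. The guide recomputes
its bits whenever it needs them. Let $I$ be a maximal set of variables
that are hot in $\sigma$ and pairwise share no clause, and let $\sigma'$
be $\sigma$ with the variables of $I$ flipped. These flips only darken
clauses, so $E(\sigma')\leq E(\sigma)$. By maximality, $\sigma'$ has no
hot variable.

A maximal independent set in a graph of bounded degree can be found in
$O(\log^*n)$ deterministic rounds of local communication \cite{GoPS88}.
For the set $I$ found in this way, membership depends on a neighborhood of
$\Delta^{O(\log^*n)}$ vertices, and it can be computed with
$O(\log^2n)$ additional bits.

The guide outputs $z_v=x_v+\sigma'_v$. It runs in polynomial time, and for
large $n$ it fits on a tape of length $\delta n$. Its target is always
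$\sigma'$, so (G1) and (G2) hold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
The instance is sparse by Lemma~\ref{lem:random}. If
$\mathsf{L}=\mathsf{NP}$, then $\mathsf{L}=\mathsf{P}=\mathsf{NP}$, and
each bit of the lexicographically least ground state can be computed in
logarithmic space. For SAT we apply Theorem~\ref{thm:universal}.

For XORSAT, let the guide compute the lexicographically least $z$ that
minimizes the weight of $Az+(Ax+b)$. The target is a ground state. It has
no hot variable, because flipping one would lower the energy. Property
(G2) follows as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:space}}
\label{app:space}

Put $K=\lceil cn/S\rceil$ for a sufficiently large absolute constant $c$.
Then $K=O(1/\delta)$. We show that $O(n/K+\log^2n)$ bits and polynomial
time suffice.

\emph{Iterated products} \cite{BeCl92,ChDS26,Eden26}.
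Let $B_1,\ldots,B_J$ be square matrices of dimension at most $n+1$ whose
entries are supplied by a subroutine, where $J=n^{O(1)}$. Pad the sequence
with identity matrices so that $J$ is a power of two. Split the indices
into $K$ blocks, and allocate three vectors $r_1,r_2,r_3$, each as long as
the largest block.

Let $B$ be the product over an interval of the sequence, and let $p,q$ be
blocks. We implement the operation $r_1\gets r_1+B_{pq}r_2$, leaving $r_2$
and $r_3$ unchanged. For a single matrix this is done directly. Otherwise
write $B=B'B''$ by halving the interval. For each block $o$, execute
recursively, \emph{twice}, the pair of operations
\[
r_1\gets r_1+B'_{po}r_3,\qquad r_3\gets r_3+B''_{oq}r_2 .
\]
Over $\GF(2)$ this restores $r_3$ and adds $B'_{po}B''_{oq}r_2$ to $r_1$.
The recursion makes $(4K)^{\log_2J}$ calls at the bottom level and needs
a stack of $O(\log^2n)$ bits. Starting with a unit vector in $r_2$, we
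obtain any entry of $B_1\cdots B_J$.

\emph{Determinants} \cite{Chis85}.
Let $D$ be an $n\times n$ matrix with leading principal submatrices $D_i$.
By Cramer's rule, in $\GF(2)[[t]]$ we have
\[
f_i(t):=\sum_{j\geq0}(D_i^j)_{ii}\,t^j
=\frac{\det(I+tD_{i-1})}{\det(I+tD_i)} .
\]
Let $Q$ be the power of two with $n<Q\leq2n$. Since
$f_i(t)^Q=f_i(t^Q)\equiv1\pmod{t^{n+1}}$, it follows that
\[
\det(I+tD)\equiv\prod_{i=1}^nf_i(t)^{Q-1}\pmod{t^{n+1}} .
\]
The coefficient of $t^n$ is $\det D$. Multiplication by $f_i$ modulo
$t^{n+1}$ is given by a triangular matrix of dimension $n+1$ with entries
$(D_i^j)_{ii}$. So two nested iterated products compute $\det D$.

\emph{Singular systems.}
Let the kernel of $A$ have dimension $d\leq\log_2n$. Let $F$ be the field
of characteristic two with $n^2<|F|\leq2n^2$, with a fixed basis over
$\GF(2)$. As in \cite{AGHP92}, for $\xi,\lambda\in F$ consider the
$n\times d$ matrix $V$ whose row $i$ consists of the first $d$ coordinates
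of $\lambda\xi^i$.

For every $d$-dimensional subspace of $\GF(2)^n$, some such $V^\top$ is
injective on it. Indeed, the subspace has fewer than $n$ nonzero vectors
$z$, so some $\xi$ makes $\sum_iz_i\xi^i\neq0$ for all of them. For a
uniformly random $\lambda$, each of these $2^d-1$ vectors satisfies
$V^\top z=0$ with probability $2^{-d}$. Hence some $\lambda$ works for
all of them.

Choose such matrices $V$ for $\ker A$ and $W$ for $\ker A^\top$. Then
$\hat A=A+WV^\top$ is nonsingular. To see this, let $\hat Az=0$, so that
$Az=WV^\top z$. Then $V^\top z$ is orthogonal to
$W^\top\ker A^\top=\GF(2)^d$. Hence $V^\top z=0$ and $Az=0$, which gives
$z=0$.

The machine tries all $d\leq\log_2n$ and the polynomially many pairs
$V,W$ until $\det\hat A=1$. Every solution of $Az=y$ is then among the at
most $n$ vectors $\hat A^{-1}(y+Ww)$ with $w\in\GF(2)^d$. By Cramer's
rule, their coordinates are determinants. The machine tests these
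candidates and compares them lexicographically, storing only $w$ and
recomputing coordinates as needed. \qed

\section{Proof of Lemma~\ref{lem:random}}
\label{app:graph}

The configuration model produces a simple graph with probability bounded
away from zero \cite{BeBK72}, so we may work in that model. A ball of
radius $R$ with two cycles contains a subgraph of bounded size with more
edges than vertices. The expected number of such subgraphs is $O(1/n)$.

Let $m=\ell n/k$. A disconnected graph has a component with $w\leq n/2$
variables and $w'=\ell w/k$ constraints. The binomial coefficient
$\binom{\ell n}{\ell w}=\binom{km}{kw'}$ is at least $\binom nw^3$ and at
least $\binom m{w'}^3$. So the expected number of such components is at
most
\[
\binom nw\binom m{w'}\binom{\ell n}{\ell w}^{-1}\leq\binom nw^{-1}.
\]
The sum over $1\leq w\leq n/2$ is $O(1/n)$. \qed

\end{document}
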